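\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title{\textbf{A short proof of existence, uniqueness and relaxation for the one-dimensional compressible Navier-Stokes-Vlasov-Fokker-Planck system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Shou proved that the periodic one-dimensional compressible Navier-Stokes-Vlasov-Fokker-Planck system with density-dependent viscosity and drag has global weak solutions for large data with vacuum. For more regular data without vacuum, they proved uniqueness, smoothing, and convergence to a global Maxwellian. We give a shorter, self-contained proof of both theorems, with the same hypotheses and all the conclusions. One transport identity bounds the fluid density from both sides and makes it relax. Compactness of the density comes from an ordinary differential equation along the flow, and convergence to the Maxwellian from one explicit test function. No averaging lemma, hypoelliptic compactness theorem or compensated compactness is used.
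\end{abstract}

\section{Introduction}

Sprays, aerosols and sediments are often modelled by a kinetic equation for the particles, coupled by friction to a viscous fluid. We study the initial value problem (IVP) for the compressible Navier-Stokes-Vlasov-Fokker-Planck (NS-VFP) system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2)_x+P(\rho)_x=(\mu(\rho)u_x)_x+\rho\int_\R(v-u)f\,dv,\\
&f_t+vf_x=\rho\big(f_v+(v-u)f\big)_v,\\
&(\rho,\rho u,f)|_{t=0}=(\rho_0,m_0,f_0),
\end{aligned}\right.
\end{equation}
for $x\in\T=\R/\mathbb Z$, $v\in\R$ and $t>0$. The fluid has density $\rho(x,t)$ and velocity $u(x,t)$, and $f(x,v,t)$ is the distribution of the particles. With the physical constants normalized as in \cite{LS}, the pressure and the viscosity are
\[
P(\rho)=\rho^\gamma,\qquad \mu(\rho)=1+\rho^\beta,\qquad \gamma>1,\quad\beta\ge0 .
\]

For constant drag, Mellet-Vasseur \cite{MV} constructed three-dimensional weak solutions. Solutions near equilibrium were studied by Goudon-He-Moussa-Zhang \cite{GHMZ} for an incompressible fluid, and by Li-Mu-Wang \cite{LMW} and Li-Ni-Wang \cite{LNW} for a compressible fluid with density-dependent drag. For large data in one dimension, Li-Shou treated the model without velocity diffusion in \cite{LS2} and the system \eqref{sys} in \cite{LS}. Teng \cite{Teng} recently identified the limiting particle density for the former model. Exponential relaxation was obtained by Choi-Shvydkoy \cite{CS} for a locally averaged drag, and by Carrillo-Koo-Song \cite{CKS} for kinetic Fokker-Planck equations under pointwise bounds on the moments. These results do not cover \eqref{sys}, and the proof in \cite{LS} is the only one we know of the two theorems below. Our purpose is to give a simpler one.

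We write $\int$ and $\iint$ for integrals over $\T$ and $\T\times\R$, and $\|\cdot\|_p$ for the $L^p$ norm on either space. With $\jv=(1+v^2)^{1/2}$, the space $L^p_l$ has the norm $\|g\|_{p,l}=\|\jv^lg\|_p$, and $L^q_TX$ means $L^q(0,T;X)$. Set
\[
n=\int_\R f\,dv,\qquad j=nw=\int_\R vf\,dv,\qquad \bar\rho=\int\rho_0,\qquad \bar n=\iint f_0,\qquad \bar u(t)=\frac1{\bar\rho}\int\rho u,
\]
where $\bar\rho>0$ throughout. The entropy is
\[
\mathcal E(t)=\int\Big(\frac12\rho u^2+\frac{P}{\gamma-1}\Big)+\iint\Big(\frac12v^2f+f\log f\Big),
\]
and $\mathcal E(0)$ denotes its value on the data.

\begin{defn}\label{def}
A triple $(\rho,u,f)$ with $\rho,f\ge0$ is a global weak solution if it solves the IVP \eqref{sys} in distributions, if for all $T>0$
\[
\rho\in L^\infty_TL^\gamma,\qquad\sqrt\rho u\in L^\infty_TL^2,\qquad\sqrt\mu u_x\in L^2_TL^2,\qquad v^2f,\ f\log f\in L^\infty_TL^1,
\]
and if $\mathcal E(t)+\int_0^t\int\mu u_x^2\le\mathcal E(0)$ for a.e.\ $t$.
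\end{defn}

The first theorem allows vacuum and discontinuous data.

\begin{theorem}[{\cite[Theorem 1.1]{LS}}]\label{thm1}
Assume that
\begin{equation}\label{a1}
0\le\rho_0\in L^\infty,\qquad m_0=0\ \text{on}\ \{\rho_0=0\},\qquad m_0/\sqrt{\rho_0}\in L^2,\qquad 0\le f_0\in L^1_3\cap L^\infty .
\end{equation}
There is a global weak solution such that, on every interval $[0,T]$,
\begin{equation}\label{r1}
\left\{\begin{aligned}
&0\le\rho\le\rho_+,\qquad0\le f\le e^{\rho_+T}\|f_0\|_\infty,\\
&\operatorname*{ess\,sup}_{t\le T}\big(t^{1/2}\|u\|_{H^1}+\|f\|_{1,3}\big)+\|\sqrt\rho f_v\|_{L^2_TL^2}\le C_T,
\end{aligned}\right.
\end{equation}
with $\rho_+$ independent of $T$. For all $t\ge0$,
\begin{equation}\label{cons}
\int\rho=\bar\rho,\qquad\int n=\bar n,\qquad\int(\rho u+j)=\int m_0+\iint vf_0,
\end{equation}
and
\begin{equation}\label{b1}
\lim_{t\to\infty}\big(\|\rho-\bar\rho\|_p+\|\sqrt\rho(u-\bar u)\|_2\big)=0,\qquad1\le p<\infty .
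\end{equation}
\end{theorem}

The second theorem concerns uniqueness, regularity and convergence to the equilibrium $(\bar\rho,u_c,\bar nM)$, where
\[
u_c=\frac{\int m_0+\iint vf_0}{\bar\rho+\bar n},\qquad M(v)=\frac1{\sqrt{2\pi}}e^{-(v-u_c)^2/2}.
\]

\begin{theorem}[{\cite[Theorem 1.2]{LS}}]\label{thm2}
Assume that, for some $k>7/2$,
\begin{equation}\label{a2}
\inf\rho_0>0,\qquad\rho_0\in H^1,\qquad u_0:=m_0/\rho_0\in H^1,\qquad0\le f_0\in L^2_k\cap L^\infty .
\end{equation}
Then there is only one global weak solution satisfying \eqref{r1}. On every interval $[0,T]$ it obeys
\begin{equation}\label{r2}
\left\{\begin{aligned}
&\rho\ge\rho_->0,\qquad\sup_{t\le T}\|\rho\|_{H^1}\le C_0,\\
&\|u\|_{L^2_TH^2}+\|u_t\|_{L^2_TL^2}+\|f_v\|_{L^2_TL^2_k}\le C_T,\\
&\operatorname*{ess\,sup}_{t\le T}\big(\|u\|_{H^1}+t^{1/2}\|u\|_{H^2}+\|f\|_{2,k}\big)\le C_T,\\
&\operatorname*{ess\,sup}_{t\le T}\big(t^{1/2}\|f_v\|_{2,k-2}+t\|f_{vv}\|_{2,k-2}+t^{3/2}\|(f_x,f_{vvv})\|_{2,k-2}\big)\le C_T,
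\end{aligned}\right.
\end{equation}
with $\rho_-$ and $C_0$ independent of $T$. Moreover,
\begin{equation}\label{b2}
\lim_{t\to\infty}\big(\|\rho-\bar\rho\|_\infty+\|u-u_c\|_2+\|f-\bar nM\|_1+\|n-\bar n\|_1+\|n(w-u_c)\|_1\big)=0 .
\end{equation}
\end{theorem}

\begin{remark}\rm
The proof is simpler than that of \cite{LS} in four places.
\begin{enumerate}
\item In \cite{LS}, convergence to the Maxwellian follows the compactness scheme of Bouchut-Dolbeault \cite{BD}. It uses renormalization, Bessel potentials and a theorem of Ars\'enio and Saint-Raymond \cite{ASR}. We test the kinetic equation with one explicit solution of the constant-coefficient dual equation (Proposition \ref{particles}).
\item In \cite{LS}, the limit is taken with Lions' weak-limit identities for the effective flux \cite{Lions} and an averaging lemma. We propagate the $L^1$ modulus of continuity of $\rho$ along the flow (Lemma \ref{modulus}). The coefficients of the kinetic equation are $\rho$ and $\rho u$, so weak convergence of $f$ is then enough.
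\item The single identity \eqref{key} gives the upper bound, the lower bound and the relaxation of $\rho$. In \cite{LS} these come from Zlotnik's lemma, from an argument referred to \cite{LS2}, and from a modified relative entropy, respectively.
\item The smoothing estimate follows from one energy inequality, applied to two vector fields, with no cross term to tune (Lemma \ref{smooth}).
\end{enumerate}
\end{remark}

\begin{remark}\rm
Several ingredients have earlier sources. Adding a primitive of the momentum to a function of the density goes back to Kazhikhov-Shelukhin \cite{KS}; see also \cite{SZ,LS}. Time-weighted bounds for the effective flux are due to Hoff \cite{Hoff}; see \cite{LS,TWZ} for one dimension. Following the density along trajectories is classical, as in Serre \cite{Serre}. The effective velocity in Lemma \ref{high} is that of Kanel' \cite{Kanel} and Bresch-Desjardins \cite{BrD}, with the particle correction of \cite{LS2,LS}. The vector fields in Lemma \ref{smooth} are those of Chen-Li-Xu \cite{CLX}, and they replace the functional of H\'erau \cite{Herau}. The constant-coefficient Fokker-Planck kernel is used for compactness in \cite{BD}, whereas we use it for a direct estimate. The norms in Section 3, and the treatment of $\rho_x$ in Lemma \ref{smooth}, are taken from \cite{LS}. Devices close to those in Step 1 of Section 3 appear in \cite{Teng}. No result of these papers is used in the proofs.
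\end{remark}

\begin{remark}\rm
The uniqueness proof in \cite{LS} compares two solutions that both satisfy \eqref{r2}. Here the second solution need only satisfy \eqref{r1}.
\end{remark}

Section 2 contains the a-priori estimates, Section 3 the uniqueness, and Section 4 the long time behavior. The theorems are proved in Section 5. The linear theory and local existence are in the Appendix, which does not depend on the other sections' results.

\section{The a-priori estimates}

Write $\dot g=g_t+ug_x$ and
\[
J=f_v+(v-u)f,\qquad F=\int_\R J\,dv=j-nu,\qquad G=\mu u_x-P,\qquad Lg=g_t+vg_x-\rho\big(g_v+(v-u)g\big)_v .
\]
The system becomes
\[
\dot\rho=-\rho u_x,\qquad\rho\dot u=G_x+\rho F,\qquad Lf=0 .
\]
For $g$ of mean zero on $\T$, let $\I g$ be its primitive of mean zero, so that $\|\I g\|_\infty\le\|g\|_1$.

For data satisfying \eqref{a2}, we call a solution on $[0,T]$ \emph{strong} if
\[
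\inf\rho>0,\qquad\rho\in L^\infty_TH^1,\qquad u\in L^2_TH^2,\qquad u_t\in L^2_TL^2,
\]
and $f$ is the solution of $Lf=0$ given by Lemma \ref{linear}. Then $u\in C([0,T];H^1)$, $\rho_t\in L^\infty_TL^2$, $\rho$ is continuous, and $u$ has a bi-Lipschitz flow $X(y,t)$. In this section $(\rho,u,f)$ is a strong solution.

\subsection{Basic estimates}

In this subsection $C$ and $c$ are positive constants. They depend only on $\gamma$, $\beta$, a lower bound for $\bar\rho$, and upper bounds for $\|\rho_0\|_\infty$, $\|\sqrt{\rho_0}u_0\|_2$, $\|f_0\|_\infty$ and $\|f_0\|_{1,3}$. The constants $C_T$ may also depend on $T$.

\begin{lemma}\label{entropy}
Let $D=\int\mu u_x^2+\iint\rho J^2/f$. Then \eqref{cons} holds, $\mathcal E(t)+\int_0^tD\le\mathcal E(0)$, and
\begin{gather}
\|\sqrt\rho u\|_2+|\bar u|+\int P+\|f\|_{1,2}+\int_0^TD\le C,\label{en}\\
\|u-\bar u\|_\infty\le\sqrt D,\qquad\|\rho F\|_1\le\|\rho J\|_1\le C\sqrt{\|\rho\|_\infty D}.\label{diss}
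\end{gather}
\end{lemma}

\begin{proof}
With $m_2=\int_\R v^2f\,dv$, the moment equations are
\begin{equation}\label{mom}
n_t+j_x=0,\qquad j_t+(m_2)_x=-\rho F .
\end{equation}
They give \eqref{cons}. Multiplying the momentum equation by $u$ gives
\begin{equation}\label{fluiden}
\ddt\int\Big(\frac12\rho u^2+\frac P{\gamma-1}\Big)+\int\mu u_x^2=\int\rho uF .
\end{equation}
Adding \eqref{kinen} yields the entropy inequality, and \eqref{en} follows from $f\log f+\frac14v^2f\ge-e^{-v^2/4}$. The first bound in \eqref{diss} holds because $u-\bar u$ vanishes somewhere. The second is the Cauchy-Schwarz inequality.
\end{proof}

The next lemma contains the main identity for the fluid. Set
\[
\theta(\rho)=\int_1^\rho\frac{\mu(s)}s\,ds,\qquad\Phi=\I\big(\rho(u-\bar u)\big),\qquad\Psi=\I\big(\rho(F-\bar u')\big).
\]
Here $\Psi$ is well defined because $\bar\rho\bar u'=\int\rho F$. We have $\|\Phi\|_\infty\le C$ and $\|\Psi\|_\infty\le2\|\rho F\|_1$.

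\begin{lemma}\label{density}
The function $z=\theta(\rho)+\Phi$ satisfies
\begin{equation}\label{key}
\dot z=\int P-P+R,\qquad R:=\Psi+\int\rho(u-\bar u)^2-\int\mu u_x .
\end{equation}
Moreover $\rho_-\le\rho\le\rho_+$, where $\rho_+\le C$, and $\rho_->0$ depends also on $\inf\rho_0$ but not on $T$.
\end{lemma}

\begin{proof}
The momentum equation can be written as
\[
\big(\rho(u-\bar u)\big)_t+\big(\rho u(u-\bar u)\big)_x=G_x+\rho(F-\bar u').
\]
Applying $\I$ gives
\begin{equation}\label{Phi}
\dot\Phi=\mu u_x+\int P-P+R .
\end{equation}
Since $\dot\theta=-\mu u_x$, this proves \eqref{key}. Put $\rho^*(t)=\|\rho(t)\|_\infty$. By \eqref{diss},
\begin{equation}\label{R}
|R|\le CD+C\sqrt{(\rho^*+\mu(\rho^*))D}.
\end{equation}
The right side of \eqref{key} is continuous in $(x,t)$, so $z$ is $C^1$ along every trajectory. Hence $Z=\max_xz$ and $Z_-=\min_xz$ are Lipschitz, and for a.e.\ $t$ their derivatives equal $\dot z$ at the corresponding extremal points.

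At a maximum point of $z$ we have $\theta(\rho)\ge\theta(\rho^*)-C$. As $\theta'(s)\ge1/s$, this gives $\rho\ge c\rho^*$ there. Therefore
\[
Z'\le C+\rho^*-c(\rho^*)^\gamma+C\mu(\rho^*)D .
\]
Now $|Z-\theta(\rho^*)|\le C$, $\gamma>1$, and $\mu(s)\le2+\beta\theta(s)$ for $s\ge1$. So $Z'\le CZD$ whenever $Z$ exceeds a large constant. Since $\int_0^TD\le C$, we get $Z\le C$, which is the upper bound.

With this bound, \eqref{R} gives $|R|\le\frac12\bar\rho^\gamma+CD$. Also $\int P\ge\bar\rho^\gamma$ by Jensen's inequality. If $Z_-$ is below a large negative constant, then $P\le\frac12\bar\rho^\gamma$ at a minimum point, and so $Z_-'\ge-CD$. Thus $Z_-\ge\min\{Z_-(0),0\}-C$. The lower bound follows because $\theta(s)\to-\infty$ as $s\to0$.
\end{proof}

\begin{lemma}\label{flux}
The bounds \eqref{r1} hold. In addition,
\begin{equation}\label{Gbound}
\sup_{t\le T}\|(n,j)\|_2+\int_0^T\|G\|_{C^{1/4}}\,dt\le C_T .
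\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{entropy} gives $\|u\|_\infty\le C+\sqrt D$, so the bounds on $f$ in \eqref{r1} follow from Lemmas \ref{kato} and \ref{linear}. Splitting the integral at $\jv=r$ and optimizing in $r$ gives
\[
\Big(\int_\R\jv f\,dv\Big)^2\le8\|f\|_\infty\int_\R\jv^3f\,dv .
\]
Hence $\|(n,j)\|_2\le C_T$ and $\|F\|_{L^2_TL^2}\le C_T$.

The flux $G$ belongs to $L^2_TH^1$ and satisfies, in $L^2_TH^{-1}$,
\[
\dot G=\mu\,\big(G_x/\rho+F\big)_x-(\mu+\rho\mu')u_x^2+\gamma Pu_x .
\]
Test this with $G/\mu$, and put $Q=\int G^2/\mu$, which is comparable to $\|G\|_2^2$. Since $\rho\mu'\le\beta\mu$ and $|u_x|\le|G|+C$,
\[
\frac12Q'+\int\frac{G_x^2}\rho\le\|G_x\|_2\|F\|_2+C\int(1+|G|^3).
\]
Using $\rho\le\rho_+$ and $\|G\|_\infty\le\|G\|_2+\|G_x\|_2$, we find
\begin{equation}\label{hoff}
Q'+c\|G_x\|_2^2\le C\big(1+Q^2+\|F\|_2^2\big).
\end{equation}
By \eqref{en}, $\int_0^TQ\le C_T$. Multiplying \eqref{hoff} by $t$ and applying Gr\"onwall's inequality gives
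\[
\sup_{t\le T}tQ+\int_0^Tt\|G_x\|_2^2\,dt\le C_T .
\]
This bounds $t^{1/2}\|u\|_{H^1}$. Finally,
\[
\|G\|_{C^{1/4}}\le C\|G\|_2^{1/4}\|G\|_{H^1}^{3/4}\le Ct^{-3/8}\big(\|G\|_2+t^{1/2}\|G\|_{H^1}\big),
\]
and the right side is a product of two functions bounded in $L^2(0,T)$.
\end{proof}

\begin{lemma}\label{modulus}
For $t\le T$ and $0<h<1/2$,
\[
\frac1h\iint_{|x-x'|\le h}|\rho(x,t)-\rho(x',t)|\,dx\,dx'\le C_T\Big(h^{1/4}+\sup_{|\xi|\le C_Th}\|\rho_0(\cdot+\xi)-\rho_0\|_1\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{Gbound}, $\int_0^T\|u_x\|_\infty\le C_T$. So $X(\cdot,t)$ and its inverse have Lipschitz constants at most $C_T$. Along the flow,
\[
\dot\rho=-\frac{\rho}{\mu(\rho)}\,G-\frac{\rho P(\rho)}{\mu(\rho)} .
\]
The functions $s/\mu(s)$ and $sP(s)/\mu(s)$ are Lipschitz on $[0,\rho_+]$ for every $\beta\ge0$. Gr\"onwall's inequality and \eqref{Gbound} therefore give
\[
|\rho(X(y,t),t)-\rho(X(y',t),t)|\le C_T\big(|\rho_0(y)-\rho_0(y')|+|y-y'|^{1/4}\big).
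\]
Substitute $x=X(y,t)$ and $x'=X(y',t)$ in the integral.
\end{proof}

\subsection{Higher-order estimates}

In this subsection the constants may also depend on $k$ and on the quantities in \eqref{a2}.

\begin{lemma}\label{high}
The first three lines of \eqref{r2} hold.
\end{lemma}

\begin{proof}
The bounds on $f$ and $f_v$ follow from Lemma \ref{linear} and $\rho\ge\rho_-$.

Let $N=\I(n-\bar n)$, so that $|N|\le2\bar n$. By \eqref{mom}, $\dot N=\int j-\bar nu-F$. Differentiating $\dot\theta=-\mu u_x$ in $x$ shows that $\theta_x/\rho$ has material derivative $-(\mu u_x)_x/\rho$. Hence $W=u+N+\theta_x/\rho$ satisfies, along almost every trajectory,
\[
\dot W+aW=a(u+N)+\int j-\bar nu,\qquad a=\gamma P/\mu\ge c .
\]
The right side is bounded by $C(1+\sqrt D)$, so $|W(X(y,t),t)|\le|W(y,0)|+C$. The flow carries $\rho_0\,dy$ to $\rho\,dx$. Thus $\int\rho W^2\le C$, and $\|\rho\|_{H^1}\le C$.

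Next, Gr\"onwall's inequality applied to \eqref{hoff}, now without the factor $t$, bounds $G$ in $L^\infty_TL^2\cap L^2_TH^1$. Since $u_x=(G+P)/\mu$ and $\dot u=G_x/\rho+F$, we obtain
\[
\|u\|_{L^\infty_TH^1}+\|u\|_{L^2_TH^2}+\|u_t\|_{L^2_TL^2}+\|\rho_t\|_{L^\infty_TL^2}\le C_T,\qquad\|u\|_{H^2}\le C_T(1+\|u_t\|_2).
\]
It remains to bound $t^{1/2}\|u_t\|_2$. The function $V=u_t$ solves $\rho V_t-(\mu V_x)_x=S$, where
\[
S=\rho_t(F-\dot u)+\rho\big(j_t-n_tu-nu_t-(uu_t)_x\big)+(\mu_tu_x-P_t)_x .
\]
The moments $n,j,m_2$ are bounded in $L^\infty_TL^2$, so $n_t$ and $j_t$ are bounded in $L^\infty_TH^{-1}$ by \eqref{mom}. Also $L^1\subset H^{-1}$ and $H^1\cdot H^{-1}\subset H^{-1}$. Hence $\|S\|_{L^2_TH^{-1}}\le C_T$. Test with $tV$ and use $|\int\rho_tV^2|\le C_T\|V\|_2\|V\|_{H^1}$ to get
\[
t\int\rho V^2\le C_T\int_0^T\big(\|V\|_2^2+\|S\|_{H^{-1}}^2\big)\le C_T .
\]
This test is justified by running the same computation on the difference quotients of $u$ in time.
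\end{proof}

\begin{lemma}\label{smooth}
The last line of \eqref{r2} holds.
\end{lemma}

\begin{proof}
The constants below involve only $T$, $\rho_-$, $\|(\rho,u)\|_{L^\infty_TH^1}$ and $\|f_0\|_{2,k}$. By the construction in Lemma \ref{linear}, we may therefore assume that $\rho,u,f$ are smooth and that $f$ decays rapidly in $v$. Write $\|\cdot\|=\|\cdot\|_{2,k-2}$. If $Lg+\lambda g=S+H_v$ with $\lambda=\lambda(t)\ge0$, then \eqref{L2} gives
\begin{equation}\label{basic}
\ddt\|g\|^2+\rho_-\|g_v\|^2+2\lambda\|g\|^2\le C_T\big(\|g\|^2+\|H\|^2\big)+2\|S\|\|g\| .
\end{equation}
Differentiating $Lf=0$, we have
\[
Lf_v=\rho f_v-f_x,\qquad Lf_x=h_v,\qquad h:=\rho_xJ-\rho u_xf .
\]
For $\delta=1,2$, the functions $g_\delta=t^{1/2}f_v+\frac1{\delta+1}t^{3/2}f_x$ therefore satisfy
\[
Lg_\delta+\frac{\delta-1/2}t\,g_\delta=(\delta+t\rho)\,t^{-1/2}f_v+\frac{t^{3/2}}{\delta+1}\,h_v .
\]
The pair $(g_1,g_2)$ is a fixed invertible linear image of $(t^{1/2}f_v,t^{3/2}f_x)$. Hence
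\begin{align*}
A&:=\sum_\delta\|g_\delta\|^2\simeq t\|f_v\|^2+t^3\|f_x\|^2,\\
B&:=\frac At+\sum_\delta\|\partial_vg_\delta\|^2\simeq\|f_v\|^2+t^2\|f_x\|^2+t\|f_{vv}\|^2+t^3\|f_{xv}\|^2 .
\end{align*}
By \eqref{basic} and Young's inequality,
\[
A'+cB\le C_T\big(A+\|f_v\|^2+t^3\|h\|^2\big).
\]
Let $K=\|f\|_{2,k}^2+\|f_v\|_{2,k}^2$, so that $\int_0^TK\le C_T$. Since $\rho_x$ and $u_x$ are bounded in $L^2$, the embedding $W^{1,1}(\T)\subset L^\infty(\T)$ gives
\[
\|h\|^2\le C_T\sup_x\int_\R\jv^{2k-4}\big(f_v^2+\jv^2f^2\big)dv\le C_T\big(K+\|f_v\|\|f_{xv}\|+\|f\|_{2,k}\|f_x\|\big).
\]
Thus $t^3\|h\|^2\le C_T(K+\sqrt{KB})$, and $A'+\frac c2B\le C_T(A+K)$. As $A(0)=0$, we conclude that $\sup_{t\le T}A+\int_0^TB\le C_T$.

Finally, $g=t^{3/2}f_{vvv}$ satisfies $Lg=H_v$ with
\[
H=\big(\tfrac32+3t\rho\big)t^{1/2}f_{vv}-3t^{3/2}f_{xv},\qquad\|H\|^2\le C_TB .
\]
So \eqref{basic} bounds $\|g\|$. An integration by parts gives $\|f_{vv}\|^2\le\|f_v\|\|f_{vvv}\|+C\|f_v\|^2$, which bounds $t\|f_{vv}\|$.
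\end{proof}

\section{Uniqueness}

\begin{prop}\label{unique}
Let $(\rho,u,f)$ be a strong solution on $[0,T]$. Every weak solution $(\tilde\rho,\tilde u,\tilde f)$ with the same data that satisfies \eqref{r1} coincides with it.
\end{prop}

\begin{proof}
Put $r=\tilde\rho-\rho$, $U=\tilde u-u$ and $g=\tilde f-f$. A tilde marks a quantity built from the second solution. Constants in this proof may depend on $T$ and on both solutions.

\emph{Step 1: Two facts about the second solution.} This step is unnecessary if that solution also satisfies \eqref{r2}.

First, $\tilde\rho\ge c>0$, and hence $\tilde f_v\in L^2_TL^2$. We drop the tildes while proving this. The identity \eqref{Phi} uses only the equations, so it remains valid, with $\Phi$ bounded and $R\in L^1_TL^\infty$. Let $\nu=1$ and $\vartheta=\rho^\beta/\beta$ if $\beta>0$, and let $\nu=2$ and $\vartheta=0$ if $\beta=0$. Then $\dot\vartheta=-(\mu-\nu)u_x$, by Lemma \ref{DL} applied to $(\rho+\eta)^\beta$ with $\eta\to0$. So the bounded function $\zeta=(\Phi+\vartheta)/\nu$ satisfies $\dot\zeta=u_x+b$ with $b\in L^1_TL^\infty$. It follows that
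\[
\sigma=c\exp\Big(-\zeta-\int_0^t\|b\|_\infty\Big)-\rho\qquad\text{satisfies}\qquad\dot\sigma+\sigma u_x\le0 .
\]
By Lemma \ref{DL}, $\int\sigma_+$ is nonincreasing. It vanishes at $t=0$ if $c$ is small, which proves the claim.

Second, the chain rule
\begin{equation}\label{chain}
\frac12\int\tilde\rho U^2(t)=\int_0^t\big\langle(\tilde\rho U)_t+(\tilde\rho\tilde uU)_x,\,U\big\rangle
\end{equation}
holds for a.e.\ $t$. To see this, extend $U$ by $0$ and $\tilde\rho$ by $\rho_0$ for $t<0$. Then $U\in L^2H^1$, and the equations give $\tilde\rho_t\in L^\infty H^{-1}$ and $(\tilde\rho U)_t\in L^2H^{-1}$. Let $\delta_h$ be the forward difference quotient in time, and let $U^h=U(\cdot+h)$. We have
\[
\delta_h(\tilde\rho U^2)=\delta_h(\tilde\rho U)\,(U^h+U)-(\delta_h\tilde\rho)\,U^hU .
\]
Integrate in $x$ and let $h\to0$. Since $U^hU\to U^2$ in $L^1H^1$, this gives \eqref{chain}.

\emph{Step 2: The difference estimate.} Let $Y(t)=\operatorname*{ess\,sup}_{s\le t}\|U\|_2^2+\int_0^t\|U_x\|_2^2$. From $r_t+(r\tilde u)_x=-(\rho U)_x$, Lemma \ref{DL} and the boundedness of $r$,
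\[
\ddt\|r\|_2^2=-\int r^2(u_x+U_x)-2\int r(\rho U)_x\le C\|u_x\|_\infty\|r\|_2^2+C\|r\|_2\|U\|_{H^1}.
\]
Therefore $\|r(t)\|_2\le C\int_0^t\|U\|_{H^1}\le C\sqrt{tY(t)}$.

Next, $\tilde Lg=rJ_v-\tilde\rho Uf_v$. By \eqref{r2}, $\|J_v\|_{2,k-2}\le C(t^{-1}+\|f_v\|_{2,k})$. Since $k-3>\frac12$, Lemma \ref{kato} and the Cauchy-Schwarz inequality give
\[
\|g(t)\|_{1,1}\le C\int_0^t\big(\|r\|_2\|J_v\|_{2,k-2}+\|U\|_2\|f_v\|_{2,k}\big)\le C\sqrt{Y(t)}\int_0^t\big(s^{-1/2}+\|f_v\|_{2,k}\big)ds\le C\sqrt{Y(t)} .
\]

Finally,
\[
(\tilde\rho U)_t+(\tilde\rho\tilde uU)_x=(\tilde G-G)_x+\tilde\rho(\tilde F-F)-rG_x/\rho-\tilde\rho Uu_x ,
\]
where
\[
\tilde G-G=\tilde\mu U_x+O\big((1+|u_x|)|r|\big),\qquad\tilde F-F=\int_\R(v-u)g\,dv-\tilde nU .
\]
Insert this in \eqref{chain} and discard the term $-\int\tilde\rho\tilde nU^2\le0$. We obtain
\[
\ddt\int\tilde\rho U^2+2\|U_x\|_2^2\le C\big((1+\|u\|_{H^2})\|r\|_2+\|g\|_{1,1}\big)\|U\|_{H^1}+C\|u\|_{H^2}\|U\|_2^2 .
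\]
Hence $Y(t)\le C\int_0^t(1+\|u\|_{H^2}^2)Y$. Gr\"onwall's inequality gives $Y=0$, and then $r=g=0$.
\end{proof}

\section{Long time behavior}

In this section $(\rho,u,f)$ is a strong solution on every interval $[0,T]$. We begin with the fluid. Define
\[
E(t)=\int\Big(\frac12\rho(u-\bar u)^2+\frac{P(\rho)-P(\bar\rho)}{\gamma-1}\Big).
\]
Since $0\le\rho\le\rho_+$ and $\int\rho=\bar\rho>0$, strict convexity of $P$ gives
\begin{equation}\label{Eeq}
E\simeq\|\sqrt\rho(u-\bar u)\|_2^2+\|\rho-\bar\rho\|_2^2 .
\end{equation}

\begin{prop}\label{fluid}
We have $\int_0^\infty(E+|E'|)\,dt\le C$, with $C$ as in Section 2.1. In particular $E(t)\to0$.
\end{prop}

\begin{proof}
By \eqref{fluiden}, $E'=-\int\mu u_x^2+\int\rho F(u-\bar u)$. So \eqref{diss} gives $|E'|\le CD$, and also $\int\rho(u-\bar u)^2\le CD$. Now integrate \eqref{key} against $\rho$, using $\int\Psi=\int u_x=0$:
\[
\ddt\int\rho z+\int(\rho-\bar\rho)\big(P-P(\bar\rho)\big)=\int(\rho-\bar\rho)\Psi+\bar\rho\int\rho(u-\bar u)^2-\bar\rho\int\big(\mu-\mu(\bar\rho)\big)u_x .
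\]
The second term on the left is at least $\bar\rho^{\gamma-1}\|\rho-\bar\rho\|_2^2$. The right side is at most $C\sqrt D\,\|\rho-\bar\rho\|_2+CD$. Also $|\int\rho z|\le C$, because $s\theta(s)$ is bounded on $(0,\rho_+]$. Integration in time gives $\int_0^\infty\|\rho-\bar\rho\|_2^2\le C$.
\end{proof}

For the particles, the entropy dissipation says that $f$ solves the constant-coefficient equation up to the $v$-derivative of an error in $L^2(0,\infty;L^1)$. That equation smooths and mixes in $x$, and this is all we need. The constants now depend on the quantities in \eqref{a2}.

\begin{prop}\label{particles}
The limits \eqref{b2} hold.
\end{prop}

\begin{proof}
Since $\rho\ge\rho_-$, \eqref{diss} gives $\|J\|_1\le C\sqrt D$. By \eqref{cons},
\[
(\bar\rho+\bar n)(u_c-\bar u)=\int F+\int n(u-\bar u).
\]
Hence, with $J_c=f_v+(v-u_c)f=J+(u-u_c)f$ and $H=\rho J-J_c$,
\begin{gather}
\|u-u_c\|_\infty+\|J_c\|_1+\|H\|_1\le C\sqrt D,\label{small}\\
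f_t+vf_x-\big(f_v+(v-u_c)f\big)_v=H_v .\label{const}
\end{gather}

\emph{Step 1: Relaxation in $v$.} Fix $(x,t)$ and let $h=f/M$, so that $J_c=Mh_v$. The mass of $M$ beyond $v$, on the side away from $u_c$, is at most $2M(v)$. Fubini's theorem therefore gives $\int_\R|h-h(u_c)|M\,dv\le2\int_\R|J_c|\,dv$. The left side also bounds $|n-h(u_c)|$. Thus
\begin{equation}\label{local}
\|f-nM\|_1\le4\|J_c\|_1\le C\sqrt D .
\end{equation}

\emph{Step 2: Relaxation in $x$.} Let $\phi\in C^\infty(\T)$ have mean zero and $|\phi|\le1$, and let $\psi(\cdot,\sigma)=e^{\sigma\partial_x^2}\phi$. Define
\[
\varphi(x,v,s)=\psi\big(x+su_c+a(s)(v-u_c),\,\sigma(s)\big),\qquad a(s)=1-e^{-s},\qquad\sigma(s)=\int_0^sa^2 .
\]
Because $a'=1-a$, this function solves the dual equation
\[
\varphi_s=v\varphi_x+\varphi_{vv}-(v-u_c)\varphi_v,\qquad\varphi|_{s=0}=\phi .
\]
The heat flow on $\T$ satisfies $|\psi|\le Ce^{-\sigma}$ and $|\psi_x|\le C\sigma^{-1/2}e^{-\sigma}$. Also $a(s)\le\min\{s,1\}$ and $\sigma(s)\ge c\min\{s^3,s\}$. Therefore
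\[
|\varphi|\le Ce^{-cs},\qquad|\varphi_v|\le Cs^{-1/2}e^{-cs}.
\]
Testing \eqref{const} at time $\tau\in(0,t)$ with $\varphi(t-\tau)$ gives
\[
\int n(t)\phi=\iint f_0\,\varphi(t)-\int_0^t\iint H(\tau)\,\varphi_v(t-\tau)\,d\tau .
\]
Taking the supremum over $\phi$ and using \eqref{small}, we get
\begin{equation}\label{mix}
\|n(t)-\bar n\|_1\le Ce^{-ct}+C\int_0^t\frac{e^{-c(t-\tau)}}{\sqrt{t-\tau}}\sqrt{D(\tau)}\,d\tau .
\end{equation}

\emph{Step 3: Conclusion.} Let $q(t)=\|f(t)-\bar nM\|_1$. Since $\sqrt D\in L^2(0,\infty)$, the bounds \eqref{local} and \eqref{mix} and Young's convolution inequality show that $q\in L^2(0,\infty)$. Moreover $L(f-\bar nM)=\bar n\rho(u_c-u)M_v$. So Lemma \ref{kato} and \eqref{small} give $q(t)\le q(s)+C\int_s^t\sqrt D$ for $s\le t$. Averaging over $s\in[t-1,t]$,
\[
q(t)\le\int_{t-1}^t\big(q+C\sqrt D\big)\longrightarrow0\qquad\text{as }t\to\infty .
\]

The other limits follow. We have $\|n-\bar n\|_1\le q$ and, by \eqref{en},
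\[
\|j-nu_c\|_1\le\|(v-u_c)(f-\bar nM)\|_1\le C\sqrt q .
\]
Then $\bar\rho(\bar u-u_c)=-\int(j-nu_c)\to0$, and $\|u-u_c\|_2\le C\sqrt E+|\bar u-u_c|\to0$. Finally, $\|\rho-\bar\rho\|_\infty^2\le2\|\rho_x\|_2\|\rho-\bar\rho\|_2\le C\sqrt E\to0$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: Approximate solutions.} Data satisfying \eqref{a2} have a global strong solution. Indeed, Lemma \ref{loc} gives a local one. Lemmas \ref{density} and \ref{high} bound, on finite intervals, the quantities that determine its life span, so it can be continued indefinitely.

Given data satisfying \eqref{a1} and a mollifier $\eta_\eps$ on $\T$, set
\[
\rho_0^\eps=\eta_\eps*\rho_0+\eps,\qquad\sqrt{\rho_0^\eps}\,u_0^\eps=\eta_\eps*\frac{m_0}{\sqrt{\rho_0}},\qquad f_0^\eps=f_0\mathbf 1_{\{|v|\le1/\eps\}} .
\]
These data satisfy \eqref{a2}, and their masses, momenta and entropies converge to those of $(\rho_0,m_0,f_0)$. Let $(\rho^\eps,u^\eps,f^\eps)$ be the corresponding global strong solutions. The bounds \eqref{en}, \eqref{r1} and \eqref{Gbound} and Proposition \ref{fluid} hold uniformly in $\eps$.

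\emph{Step 2: Passage to the limit.} Test $\rho^\eps$, $\rho^\eps u^\eps$ and $f^\eps$ with a smooth compactly supported function. By the equations, the resulting functions of $t$ have derivatives bounded in $L^2(0,T)$. Along a subsequence, therefore, for every $t\ge0$,
\[
\rho^\eps(t)\rightharpoonup\rho(t),\qquad\rho^\eps u^\eps(t)\rightharpoonup m(t),\qquad f^\eps(t)\rightharpoonup f(t)\qquad\text{weakly in }L^2 .
\]
We may also assume that $u^\eps\rightharpoonup u$ in $L^2_TH^1$ for all $T$. The bound on $\|f^\eps\|_{1,3}$ and \eqref{Gbound} give $(n^\eps,j^\eps)(t)\rightharpoonup(n,j)(t)$ in $L^2$.

The $L^1$ modulus of continuity of $\rho_0^\eps$ is at most that of $\rho_0$. By Lemma \ref{modulus}, the averages of $\rho^\eps(t)$ over $[x-h,x+h]$ approach $\rho^\eps(t)$ in $L^1$ as $h\to0$, uniformly in $\eps$. For fixed $h$ these averages are bounded and equi-Lipschitz. Hence
\begin{equation}\label{srho}
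\rho^\eps(t)\to\rho(t)\quad\text{in }L^p,\qquad t\ge0,\quad p<\infty .
\end{equation}
It follows that $m=\rho u$ a.e.

For $t>0$ the sequence $u^\eps(t)$ is bounded in $H^1$. Each of its uniform limit points $U$ satisfies $\rho(t)U=m(t)$, and this determines $\sqrt{\rho(t)}\,U$. After changing $u$ on a null set of times, we thus have
\begin{equation}\label{su}
\sqrt{\rho^\eps}u^\eps(t)\to\sqrt\rho u(t)\quad\text{in }L^2,\qquad t>0 .
\end{equation}
By dominated convergence, \eqref{srho} and \eqref{su} hold also in space-time. So
\[
\rho^\eps,\quad P(\rho^\eps),\quad\mu(\rho^\eps),\quad\sqrt{\rho^\eps}u^\eps,\quad\rho^\eps u^\eps
\]
converge strongly in $L^2_TL^2$. Each term of \eqref{sys} involves either linear expressions in these, or the product of one of them with a factor that converges weakly in $L^2$. Hence $(\rho,u,f)$ solves the IVP \eqref{sys}.

\emph{Step 3: The remaining properties.} The laws \eqref{cons} pass to the limit for every $t$. The bounds \eqref{r1} and the entropy inequality follow from weak lower semicontinuity, since $\sqrt{\mu(\rho^\eps)}u^\eps_x$ and $(\sqrt{\rho^\eps}f^\eps)_v$ converge weakly to $\sqrt\mu u_x$ and $(\sqrt\rho f)_v$. The bounds on $f$ also give $f\log f\in L^\infty_TL^1$.

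By \eqref{srho} and \eqref{su}, $E^\eps(t)\to E(t)$ for every $t>0$. Proposition \ref{fluid} and Fatou's lemma show that $E$ is integrable and has bounded variation on $(0,\infty)$. Hence $E(t)\to0$. Together with \eqref{Eeq} and $\rho\le\rho_+$, this proves \eqref{b1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $L^2_k\subset L^1_3$, the data satisfy \eqref{a1}. By Step 1 above they have a global strong solution, which is a weak solution by Lemma \ref{entropy}. It satisfies \eqref{r1} by Lemma \ref{flux}, \eqref{r2} by Lemmas \ref{high} and \ref{smooth}, and \eqref{b2} by Proposition \ref{particles}. By Proposition \ref{unique}, every weak solution satisfying \eqref{r1} coincides with it, including the one of Theorem \ref{thm1}.
\end{proof}

\section{Appendix}

In the first two lemmas, $\rho\ge0$ and $u$ are given coefficients of $L$. We write
\[
\Lambda(t)=\exp\Big(C_l\int_0^t\|\rho\|_\infty(1+\|u\|_\infty)\Big),
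\]
where $C_l$ depends only on the weight $l\ge0$. The first lemma is Kato's inequality for $L$.

\begin{lemma}\label{kato}
Let $\rho\in L^\infty_TL^\infty$, $u\in L^2_TL^\infty$, $g\in L^\infty_T(L^1_l\cap L^2)$ and $g_v\in L^2_TL^2$. If $Lg=S\in L^1_TL^1_l$, then for $0\le s\le t\le T$
\[
\|g(t)\|_1\le\|g(s)\|_1+\int_s^t\|S\|_1,\qquad\|g(t)\|_{1,l}\le\Lambda(t)\Big(\|g(0)\|_{1,l}+\int_0^t\|S\|_{1,l}\Big).
\]
\end{lemma}

\begin{proof}
We use the weakly continuous representative of $g$. Mollifying in $(x,v)$ gives $Lg^\eps=S^\eps+r_\eps+\partial_vq_\eps$, where $r_\eps$ and $q_\eps$ tend to $0$ in $L^2_{loc}$. Here $r_\eps$ is the commutator with $v\partial_x$, which is the convolution of $g$ with an $L^1$-normalized rescaling of a kernel of mean zero. For $b(s)=\sqrt{s^2+\eta^2}-\eta$, the chain rule gives
\[
Lb(g^\eps)=b'(g^\eps)Lg^\eps-\rho b''(g^\eps)(g^\eps_v)^2+\rho\big(g^\eps b'(g^\eps)-b(g^\eps)\big).
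\]
The term $b'(g^\eps)\partial_vq_\eps$ tends to $0$ in distributions, because $g^\eps_v$ is bounded in $L^2$. Also $b''\ge0$ and $0\le sb'(s)-b(s)\le\eta$. Letting $\eps\to0$ and then $\eta\to0$ gives $L|g|\le|S|$, with the values of $|g|$ at the end times. Test this with cut-offs of $1$ and of $\jv^l$, and apply Gr\"onwall's inequality.
\end{proof}

\begin{lemma}\label{linear}
Let $\rho>0$ and $u$ be continuous on $\T\times[0,T]$ and belong to $L^\infty_TH^1$. Let $0\le f_0\in L^2_k\cap L^\infty$ with $k>7/2$. Then the problem $Lf=0$, $f(0)=f_0$, has exactly one solution with $f\in L^\infty_TL^2_k$ and $f_v\in L^2_TL^2_k$. It is weakly continuous in time, and it is a weak limit of smooth solutions of problems with mollified coefficients. For $0\le l\le k$,
\begin{gather}
0\le f(t)\le e^{t\sup\rho}\|f_0\|_\infty,\qquad\|f(t)\|_{2,l}^2+\int_0^t\|\sqrt\rho f_v\|_{2,l}^2\le\Lambda(t)\|f_0\|_{2,l}^2,\label{linb}\\
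\Big[\iint\Big(\frac12v^2f+f\log f\Big)\Big]_0^t+\int_0^t\iint\rho\frac{J^2}f\le-\int_0^t\int\rho uF .\label{kinen}
\end{gather}
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{kato}. For $\omega=\jv^{2l}$ and smooth, rapidly decreasing $g$, integration by parts gives
\begin{equation}\label{L2}
\ddt\|g\|_{2,l}^2+2\|\sqrt\rho g_v\|_{2,l}^2=2\iint\omega g\,Lg+\iint\rho g^2\big(\omega+\omega''-(v-u)\omega'\big),
\end{equation}
and the last bracket is at most $C_l(1+|u|)\omega$.

Suppose first that $\rho$ and $u$ are smooth and that $f_0\in C_c^\infty$. Then there is a smooth solution, all of whose derivatives decrease rapidly in $v$. To obtain it, add $\eps\partial_x^2$ to make the equation parabolic, and apply \eqref{L2} to the derivatives, by induction on their order and for all $l$. The induction closes because an extra factor $v$ appears only in front of derivatives of lower order. For this solution, \eqref{linb} follows from the maximum principle and \eqref{L2}. Multiplying the equation by $\frac12v^2+\log(f+\eta)$ and letting $\eta\to0$ gives \eqref{kinen}, since $v+f_v/f=J/f+u$.

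In general, mollify $\rho$ and $u$, and approximate $f_0$ in $L^2_k$ by functions in $C_c^\infty$ with values in $[0,\|f_0\|_\infty]$. The coefficients converge uniformly and stay bounded in $L^\infty_TH^1$. By \eqref{linb} and the equation, a subsequence of the solutions converges weakly in $L^2_k$ for each $t$, and the $v$-derivatives converge weakly in $L^2_TL^2_k$. The inequalities persist by convexity of $f\log f$ and of $(f,J)\mapsto J^2/f$.
\end{proof}

\begin{lemma}\label{loc}
Data satisfying \eqref{a2} have a strong solution on some interval $[0,T]$. The time $T>0$ depends only on an upper bound $K$ for $\|1/\rho_0\|_\infty$, $\|(\rho_0,u_0)\|_{H^1}$ and $\|f_0\|_{2,k}$.
\end{lemma}

\begin{proof}
Let $[V]=\|V\|_{L^\infty_TH^1}+\|V\|_{L^2_TH^2}+\|V_t\|_{L^2_TL^2}$. For large $A$ and $T\le A^{-2}$, the set $\mathcal B=\{V:V(0)=u_0,\ [V]\le A\}$ is nonempty and convex. By the Aubin-Lions lemma it is compact in $C(\T\times[0,T])\cap L^2_TH^1$.

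Given $V\in\mathcal B$, solve three linear problems in turn, with the given initial data. First solve $\rho_t+(\rho V)_x=0$ by characteristics. Then solve $Lf=0$ with coefficients $(\rho,V)$ by Lemma \ref{linear}. Then solve
\[
u_t-\frac{\mu(\rho)}\rho u_{xx}=S:=\frac{\mu(\rho)_xV_x-P(\rho)_x}\rho-VV_x+j-nV .
\]
Since $\int_0^T\|V\|_{H^2}\le A\sqrt T\le1$, we have $\|1/\rho\|_\infty+\|\rho\|_{H^1}+\|f\|_{2,k}\le C(K)$. Since $\|V_x\|_\infty^2\le2\|V_x\|_2\|V_{xx}\|_2$, we have $\|S\|_{L^2_TL^2}^2\le C(K,A)\sqrt T$. Multiplying the equation for $u$ by $u-u_{xx}$ gives
\[
[u]\le C_1(K)\big(1+\|S\|_{L^2_TL^2}\big).
\]
By the method of continuity, this estimate also gives the unique solvability of that equation. Choose $A\ge2C_1(K)$ and then $T$ small. Then $V\mapsto u$ maps $\mathcal B$ into itself.

This map is continuous. If $V_m\to V$ in $\mathcal B$, then along a subsequence $\rho_m$ converges uniformly, $u_m$ converges in $\mathcal B$, and $\partial_x\rho_m$ and $f_m$ converge weakly. The limits solve the three linear problems for $V$, whose solutions are unique. Schauder's theorem gives a fixed point, which is a strong solution.
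\end{proof}

The last lemma is the renormalization theorem of DiPerna and Lions. It is used only in Section 3, for a second solution that is not known to satisfy \eqref{r2}.

\begin{lemma}[\cite{DL}]\label{DL}
Let $u\in L^2_TH^1$ and $a\in L^\infty_TL^\infty$. Suppose that $\dot a:=a_t+(ua)_x-u_xa$ belongs to $L^1_TL^1$. Then $a\in C([0,T];L^1)$, and $b(a)$ has material derivative $b'(a)\dot a$ for every $b\in C^1(\R)$.
\end{lemma}

\end{document}
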